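\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of global existence and convergence for the Yang-Mills $\alpha$-flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Tian and Yin proved that, for $\alpha>1$ close to $1$, the Yang-Mills $\alpha$-flow over a closed four manifold has a unique global smooth solution, which subconverges modulo gauge to a Yang-Mills $\alpha$-connection. We give a short proof of this theorem. A single linear estimate, obtained from the Euclidean heat equation in a radial gauge, bounds the curvature and all of its covariant derivatives. Neither Coulomb gauges nor Uhlenbeck's compactness theorem are used, and the admissible range of $\alpha$ is universal.
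\end{abstract}

\subjclass[2020]{58E15, 53C07}
\keywords{Yang-Mills flow, Sacks-Uhlenbeck functional, radial gauge}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold of dimension four, and let $E$ be a vector bundle over $M$ with compact structure group $G\subset O(m)$. All connections on $E$ are $G$-connections, and $\ad E$ carries an invariant inner product. The Yang-Mills energy of a connection $D_A$ with curvature $F_A$ is $\int_M|F_A|^2\,dv$, and its critical points are the solutions of $D_A^*F_A=0$.

Atiyah and Bott \cite{AB} proposed looking for critical points by means of the gradient flow $\partial_tA=-D_A^*F_A$, and Donaldson \cite{Do} carried this out for stable bundles over algebraic surfaces. On a general four manifold, Struwe \cite{St} constructed weak solutions of the flow and Waldron \cite{Wa} ruled out singularities in finite time. The energy is conformally invariant, however, and it can still concentrate as $t\to\infty$.

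Sacks and Uhlenbeck \cite{SU} met the same difficulty for harmonic maps of surfaces and overcame it by making the energy subcritical. A corresponding flow of maps was studied by Hong and Yin \cite{HY}. For connections, Hong, Tian and Yin \cite{HTY} introduced the functional
\[
YM_\alpha(A)=\int_M(1+|F_A|^2)^\alpha\,dv,\qquad \alpha>1,
\]
whose critical points, the Yang-Mills $\alpha$-connections, satisfy
\begin{equation}\label{eq:EL}
D_A^*\big((1+|F_A|^2)^{\alpha-1}F_A\big)=0.
\end{equation}
They also introduced the Yang-Mills $\alpha$-flow
\begin{equation}\label{eq:flow}
\frac{\partial A}{\partial t}=-D_A^*F_A+(\alpha-1)\frac{*(d|F_A|^2\wedge *F_A)}{1+|F_A|^2},\qquad A(0)=A_0 .
\end{equation}
Their study of the limit $\alpha\to1$ and its applications is built on the following result \cite[Theorem 1.1]{HTY}, which we state with a threshold independent of $M$, $E$ and $A_0$.

\begin{thm}\label{thm:main}
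There is an absolute constant $\alpha_0>1$ with the following property. If $1<\alpha\le\alpha_0$ and $A_0$ is a smooth connection on $E$, then \eqref{eq:flow} has a unique smooth solution $A$ on $M\times[0,\infty)$. Every sequence $t_i\to\infty$ has a subsequence along which, for suitable smooth gauge transformations $s_i$, the connections $s_i^*A(t_i)$ converge in $C^k(M)$ for all $k$ to a smooth solution of \eqref{eq:EL} on $E$.
\end{thm}

The proof in \cite{HTY} estimates the connection itself, along a gauge-equivalent parabolic flow. Uhlenbeck's compactness theorem \cite{U2} provides a good initial gauge. Global and localized energy estimates show that the connection stays small for a definite time on each ball of a fine cover. Then $L^p$ estimates, Nirenberg's interpolation inequalities and Schauder theory give higher regularity. Later, Hong and Schabrun \cite{HS} obtained $\alpha$-connections from the Palais-Smale condition, again through Uhlenbeck's gauges; their argument does not treat the flow. For $\alpha=1$, Casey, Chan and Hong \cite{CCH} recently bounded the curvature by Moser iteration, and its derivatives by interpolation.

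\medskip

We estimate only the curvature $F$. Each $u=\nabla^kF$ solves an equation
\[
\partial_tu+\nabla^*\nabla u=\nabla^*f+g,
\]
in which the top order part of $f$ is at most $4(\alpha-1)|\nabla u|$, for every $k$. Because this equation is in divergence form, we can control $\sup|u|$ and the local $L^8$ norm of $\nabla u$ as soon as the connection form is small in $L^8$. No derivative of the connection form is needed. A radial gauge chosen at one instant and then held fixed is good enough, since the connection moves with speed at most $C|\nabla F|$, and $\nabla F\in L^8$ is part of what we are estimating. The result is Lemma \ref{lem:key}. Applied to $F$, it gives the inequality
\[
\theta(r)\le C\theta(r)^2+Cr^{2-2/\alpha}
\]
for the scale invariant size $\theta(r)$ of the curvature at scale $r$, and this bounds $F$ for all time. Applied to $\nabla^kF$, it bounds the derivatives one after another.

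Besides elementary facts about the heat equation, we quote two analytic results, both of which are also used in \cite{HTY}: short time existence for strongly parabolic systems, and the Calder\'on-Zygmund inequality for the Euclidean heat operator. Several ingredients are borrowed. Absorbing the terms that carry a factor $\alpha-1$ into an $L^p$ estimate is an idea of \cite{SU} and \cite{HTY}, and for divergence form equations such perturbation arguments go back to Meyers \cite{Me}. The radial gauge is classical; see \cite{U1}. Our contribution is Lemma \ref{lem:key} and its use in place of the a priori estimates of \cite[Section 2]{HTY}. We do not revisit the results of that paper on $\alpha\to1$.

\medskip

Section \ref{sec:existence} contains the proof of existence and uniqueness, together with the curvature estimates. In Section \ref{sec:convergence} we pass to the limit $t_i\to\infty$.

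\section{Existence of the $\alpha$-flow}\label{sec:existence}

We write $\eps=\alpha-1\in(0,1]$ and $w=(1+|F|^2)^\eps$, and we let $\iota_i$ denote contraction with the $i$-th vector of a local orthonormal frame. The right side of \eqref{eq:flow} is
\begin{equation}\label{eq:V}
V(A)=-w^{-1}D^*(wF)=-D^*F+\eps L(F)\nabla F,
\end{equation}
where
\[
L(F)\nabla F=\frac{2}{1+|F|^2}\sum_i\ip{\nabla_iF}{F}\,\iota_iF .
\]
The linear map $L(F)$ has norm at most $2$, whatever the size of $F$. In particular,
\begin{equation}\label{eq:speed}
|\partial_tA|\le C|\nabla F|
\end{equation}
along the flow. The letter $c$ stands for absolute constants. Unless we say otherwise, $C$ may depend on $M$, $E$, $\alpha$, $A_0$ and the order of differentiation, but not on time or on the radius $r$ used below. The symbol $\#$ denotes a bilinear pairing with parallel coefficients.

\subsection{Local existence and uniqueness}

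We use the following standard theorem; see \cite[Main Theorem 1]{Ba} or \cite{Hu}. A quasilinear second order evolution system for sections of a vector bundle over a closed manifold, with smooth coefficients and symmetric positive definite principal symbol, has a smooth solution for a short time for any smooth initial value.

\begin{lem}\label{lem:local}
For every smooth $A_0$, the problem \eqref{eq:flow} has a smooth solution for a short time. Any two smooth solutions agree as long as both exist.
\end{lem}

\begin{proof}
Existence follows from the Donaldson-DeTurck trick, as in \cite{Do,St,HTY}. Put $D_0=D_{A_0}$ and $\bar D=D_0+a$, and consider
\[
\partial_ta=V(\bar D)-\bar D(D_0^*a),\qquad a(0)=0 .
\]
This system is quasilinear, with principal symbol
\[
b\mapsto|\xi|^2b+2\eps(1+|F|^2)^{-1}\ip{b}{\iota_\xi F}\,\iota_\xi F,
\]
so it has a smooth solution for a short time. Define gauge transformations $S(t)$ by the ODE $\partial_tS=-S\,D_0^*a$ with $S(0)=I$. Then $D=S\circ\bar D\circ S^{-1}$ satisfies
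\[
\partial_tD=S\big(\partial_ta-\bar D(S^{-1}\partial_tS)\big)S^{-1}=S\,V(\bar D)\,S^{-1}=V(D).
\]

For uniqueness we use Gronwall's inequality directly, as is done for the Yang-Mills flow in \cite{CG}. Let $A_1,A_2$ be smooth solutions on $M\times[0,T]$; here $C$ may depend on both. Put $b=A_2-A_1$ and $H=F_2-F_1$, so that $H=D_1b+b\wedge b=D_2b-b\wedge b$. Pairing the equations $w_j\partial_tA_j=-D_j^*(w_jF_j)$ with $b$ and subtracting, we get
\[
\int_M\ip{w_2\partial_tA_2-w_1\partial_tA_1}{b}\,dv\le\int_M\big(-\ip{w_2F_2-w_1F_1}{H}+C|b|^2\big)\,dv .
\]
Since $w\ge1$ and $w$ increases with $|F|$,
\[
2\ip{w_2F_2-w_1F_1}{H}=(w_1+w_2)|H|^2+(w_2-w_1)(|F_2|^2-|F_1|^2)\ge2|H|^2 .
\]
Also $|w_2-w_1|\le C|H|$ and $|\partial_tw_1|\le C$. Hence
\[
\frac12\frac{d}{dt}\int_Mw_1|b|^2\,dv\le\int_M\big(-|H|^2+C|H||b|+C|b|^2\big)\,dv\le C\int_Mw_1|b|^2\,dv .
\]
As $b(0)=0$, it follows that $b\equiv0$.
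\end{proof}

\subsection{Evolution of the energy and the curvature}

From $\partial_tF=D\,\partial_tA$ and \eqref{eq:V} we obtain the energy identity
\begin{equation}\label{eq:energy}
\frac{d}{dt}YM_\alpha(A)=2\alpha\int_M\ip{wF}{D\,\partial_tA}\,dv=-2\alpha\int_Mw|\partial_tA|^2\,dv .
\end{equation}
By H\"older's inequality, every ball $B_r(x)\subset M$ therefore satisfies
\begin{equation}\label{eq:holder}
r^{-4}\int_{B_r(x)}|F|^2\,dv\le Cr^{-4/\alpha}\qquad\text{at all times.}
\end{equation}

\begin{lem}\label{lem:evolution}
Along the flow, $u_k=\nabla^kF$ satisfies
\begin{equation}\label{eq:uk}
\partial_tu_k+\nabla^*\nabla u_k=\nabla^*f_k+g_k,
\end{equation}
where
\begin{equation}\label{eq:f0}
|f_0|\le4\eps|\nabla F|,\qquad |g_0|\le C(1+|F|^2).
\end{equation}
If $k\ge1$ and $|u_0|,\dots,|u_{k-1}|\le K$, then, with $C$ depending also on $K$,
\begin{equation}\label{eq:fk}
|f_k|+|g_k|\le4\eps|\nabla u_k|+C(1+|\nabla F|)(1+|u_k|).
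\end{equation}
\end{lem}

\begin{proof}
For a $1$-form $\beta$ we have $D\beta=\nabla^*(J\beta)$, where $J\beta=-\sum_ie^i\otimes(e^i\wedge\beta)$ has norm $\sqrt3\,|\beta|$. The Bianchi identity and the Weitzenb\"ock formula turn $\partial_tF=DV(A)$ into \eqref{eq:uk} for $k=0$, with
\[
f_0=\eps JL(F)\nabla F,\qquad g_0=(F+Rm)\#F .
\]
Here $Rm$ is the curvature of $M$, and $(F+Rm)\#\,\cdot$ abbreviates $F\#\cdot+Rm\#\,\cdot$. This gives \eqref{eq:f0}.

Let $\tau$ be the isometry that interchanges the first two indices of a tensor. Differentiating \eqref{eq:uk} and commuting derivatives, we obtain the next equation, with
\begin{align*}
f_{k+1}&=\tau\nabla f_k+(F+Rm)\#u_k,\\
g_{k+1}&=\nabla g_k+(F+Rm)\#(f_k-u_{k+1})+V(A)\#u_k .
\end{align*}
By a \emph{term of weight $l$} we mean an expression that is multilinear in $u_{i_1},\dots,u_{i_n}$, with coefficients smooth in $(x,F)$, where $n\ge0$, each $i_j\ge1$ and $\sum i_j\le l$. Thus $V(A)$ has weight $1$, and $\nabla$ raises the weight by one. By induction, $g_k$ is a sum of terms of weight $k$, and $f_k$ is a sum of terms of weight $k+1$. The only term containing $u_{k+1}$ arises when all $k$ derivatives fall on the factor $\nabla F$ of $f_0$, and its norm is at most $2\sqrt3\,\eps|u_{k+1}|$. Now let $k\ge1$. Any other term either involves only $u_0,\dots,u_{k-1}$, or contains $u_k$ together with at most one further factor, namely $u_1$. This proves \eqref{eq:fk}.
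\end{proof}

\subsection{Global existence}

The main estimate is the following.

\begin{thm}\label{thm:bounds}
There is an absolute constant $\alpha_0>1$ such that, for $1<\alpha\le\alpha_0$, every smooth solution of \eqref{eq:flow} on $M\times[0,T]$ satisfies
\[
\sup_{M\times[0,T]}|\nabla^kF|\le C_k,\qquad k=0,1,2,\dots,
\]
with constants $C_k$ independent of $T$.
\end{thm}

We prepare for its proof with two linear lemmas. Write $P_r(x,t)=B_r(x)\times(t-r^2,t]$, and $P_r=P_r(0,0)$ in $\R^4\times\R$. Let $\Gamma$ be the heat kernel of $\R^4$, extended by zero for $t\le0$. The Calder\'on-Zygmund inequality \cite[Chapter IV, \S3]{LSU} states that $f\mapsto\partial_i\partial_j(\Gamma*f)$ is bounded on $L^p(\R^4\times\R)$ for $1<p<\infty$. The first lemma is a standard consequence.

\begin{lem}\label{lem:heat}
Let $u:P_2\to\R^n$ be a Lipschitz weak solution of $\partial_tu-\Delta u=\sum_i\partial_if_i+g$. Then, with $c$ independent of $n$,
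\[
\sup_{P_1}|u|+\|\partial u\|_{L^8(P_1)}\le c\big(\|f\|_{L^8(P_2)}+\|g\|_{L^4(P_2)}+\|u\|_{L^2(P_2)}\big),
\]
where $\partial u$ is the spatial gradient.
\end{lem}

\begin{proof}
Extend $f$ and $g$ by zero, and put $\tilde u=\sum_i\partial_i\Gamma*f_i+\Gamma*g$. On $\R^4\times(0,4)$ we have $\Gamma\in L^{4/3}$ and $\partial\Gamma\in L^{8/7}$. H\"older's inequality therefore bounds $\sup_{P_2}|\tilde u|$ by $c(\|f\|_{L^8}+\|g\|_{L^4})$. The same bound holds for $\|\partial\tilde u\|_{L^8(P_2)}$, by Young's convolution inequality for $g$ and the Calder\'on-Zygmund inequality for $f$. To see that the constant in the latter does not depend on $n$, apply it to $\ip{f_i}{e}$ and average the eighth powers over all unit vectors $e\in\R^n$.

Finally, $h=u-\tilde u$ solves the heat equation in $P_2$. The interior estimates for its components, squared and summed, give $\sup_{P_1}(|h|+|\partial h|)\le c\|h\|_{L^2(P_2)}$.
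\end{proof}

For time dependent sections over $M\times(-\infty,T]$, we set
\[
[h]_{p,r}=\sup_{x\in M,\ t\le T}\Big(r^{-6}\int_{P_r(x,t)}|h|^p\,dv\,ds\Big)^{1/p},
\qquad N_r(u)=\sup|u|+r[\nabla u]_{8,r}.
\]
In the next lemma, $W$ is any Euclidean vector bundle over $M$, and $\nabla=\nabla(t)$, $t\le T$, is a family of metric connections on $W$ with curvature $\Omega$. Endomorphisms of $W$ are measured in the operator norm. We assume that $\nabla,u,f,g$ are smooth on $M\times[0,T]$ and independent of $t$ for $t<0$, and that $\nabla$ and $u$ are continuous across $t=0$. All the norms that occur are then finite.

\begin{lem}\label{lem:key}
There are absolute constants $\eta>0$ and $c_0\ge1$, and a radius $r_M\in(0,1]$ depending only on $M$, such that the following holds. If $r\le r_M$ and
\begin{equation}\label{eq:small}
r^2\sup|\Omega|+r^3[\partial_t\nabla]_{8,r}\le\eta,
\end{equation}
then every section $u$ of $W$ with $\partial_tu+\nabla^*\nabla u=\nabla^*f+g$ for $t\neq0$ satisfies
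\[
N_r(u)\le c_0\big(r[f]_{8,r}+r^2[g]_{8,r}+[u]_{2,r}\big).
\]
\end{lem}

\begin{proof}
Divide the metric of $M$ and the time variable by $r^2$, keeping the fibre metric of $W$. This reduces both the hypothesis and the conclusion to the case $r=1$. Given a small $\eta$, we choose $r_M$ so that, in normal coordinates on any ball of radius $3$, the rescaled metric $\gamma$ is within $\eta$ of the Euclidean metric in $C^1$. A cylinder of radius $2$ in $M\times(-\infty,T]$ is then covered by $c$ cylinders of radius $1$ in $M\times(-\infty,T]$, so $[h]_{p,2}\le c[h]_{p,1}$. The constants $c$ below do not depend on $\eta$.

Fix $(x_0,t_0)$, and identify $P_2(x_0,t_0)$ with $P_2$ by normal coordinates and a translation in time. Trivialize $W$ over $B_2(x_0)$ by transporting an orthonormal frame along the radii with the connection $\nabla(t_0)$. We use this one frame for all $t$, and write $\nabla_j=\partial_j+\omega_j$. At time $t_0$ we have $x^j\omega_j=0$, and hence
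\begin{equation}\label{eq:radial}
\omega_j(x)=\int_0^1s\,x^i\,\Omega_{ij}(sx)\,ds .
\end{equation}
So $|\omega(t_0)|\le c\eta$. Since $\partial_t\omega=\partial_t\nabla$, integration in time and \eqref{eq:small} give
\begin{equation}\label{eq:omega}
\|\omega\|_{L^8(P_2)}\le c\eta .
\end{equation}

In this frame the equation reads $\partial_tu-\Delta u=\partial_i\tilde f_i+\tilde g$, with the Euclidean Laplacian and
\begin{align*}
\tilde f_i&=(\gamma^{ij}-\delta^{ij})\nabla_ju+\omega_iu-\gamma^{ij}f_j,\\
\tilde g&=g+\big(\omega_i+\partial_i\log\sqrt{\det\gamma}\,\big)\gamma^{ij}(\nabla_ju-f_j).
\end{align*}
By \eqref{eq:omega} and H\"older's inequality,
\[
\|\tilde f\|_{L^8(P_2)}+\|\tilde g\|_{L^4(P_2)}+\|\omega u\|_{L^8(P_2)}\le c\big(\eta N_1(u)+[f]_{8,1}+[g]_{8,1}\big).
\]
We apply Lemma \ref{lem:heat}, use $\nabla u=\partial u+\omega u$, and take the supremum over $(x_0,t_0)$. The result is
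\[
N_1(u)\le c\big(\eta N_1(u)+[f]_{8,1}+[g]_{8,1}+[u]_{2,1}\big).
\]
It remains to choose $\eta$ with $c\eta\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Set $\alpha_0=1+1/(8c_0)$, so that $4\eps c_0\le1/2$. For $t<0$ put $A(t)=A_0$, $f_k=0$ and $g_k=\nabla^*\nabla u_k(0)$. After increasing $C$, the relations \eqref{eq:speed} and \eqref{eq:holder}--\eqref{eq:fk} hold for negative times too. We apply Lemma \ref{lem:key} to $u_k$, which is a section of $W=(T^*M)^{\otimes k}\otimes\Lambda^2T^*M\otimes\ad E$. On this bundle,
\begin{equation}\label{eq:W}
|\Omega|\le C(1+|F|),\qquad|\partial_t\nabla|\le C|\nabla F|.
\end{equation}
We shall find, for each $k$, constants $r_k\in(0,r_M]$ and $C_k$ independent of $T$ such that
\begin{equation}\label{eq:claim}
N_{r_k}(u_k)\le C_k .
\end{equation}

\smallskip
\noindent\textbf{Step 1:} $k=0$.
For $0<r\le r_M$, let $\theta(r)=r^2(1+N_r(F))$. By \eqref{eq:W}, condition \eqref{eq:small} holds whenever $\theta(r)\le\eta/C$. In that case Lemma \ref{lem:key}, \eqref{eq:f0} and \eqref{eq:holder} give
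\[
N_r(F)\le\tfrac12N_r(F)+Cr^2(1+\sup|F|^2)+Cr^{-2/\alpha}.
\]
Absorbing the first term and multiplying by $r^2$, we find
\begin{equation}\label{eq:theta}
\theta(r)\le C_*\theta(r)^2+C_*r^{2-2/\alpha},
\end{equation}
with $C_*$ independent of $r$ and $T$. If $C_*$ is large enough, \eqref{eq:theta} also holds trivially when $\theta(r)>\eta/C$. So it holds for all $r\le r_M$.

Since $\alpha>1$, we can fix $r_0\le r_M$ with $C_*r_0^{2-2/\alpha}<1/(4C_*)$. By \eqref{eq:theta}, $\theta$ never takes the value $1/(2C_*)$ on $(0,r_0]$. For fixed $T$, both $F$ and $\nabla F$ are bounded, so $\theta$ is continuous and tends to $0$ as $r\to0$. Therefore $\theta(r_0)<1/(2C_*)$, which proves \eqref{eq:claim} for $k=0$.

\smallskip
\noindent\textbf{Step 2:} $k\ge1$.
Suppose that \eqref{eq:claim} holds for all smaller indices. Then $u_0,\dots,u_{k-1}$ are bounded independently of $T$, and for $r\le\min(r_0,r_{k-1})$ we have
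\[
[1+|\nabla F|]_{8,r}+[u_k]_{8,r}\le Cr^{-3/4}.
\]
By \eqref{eq:W}, the left side of \eqref{eq:small} is at most $Cr^2$, so Lemma \ref{lem:key} applies for small $r$. Together with \eqref{eq:fk}, it yields
\[
N_r(u_k)\le\tfrac12N_r(u_k)+Cr^{1/4}\big(1+N_r(u_k)\big)+Cr^{-3/4}.
\]
We choose $r=r_k$ so small that also $Cr_k^{1/4}\le1/4$, and \eqref{eq:claim} follows. No further restriction on $\alpha$ has been made.
\end{proof}

We can now prove the first assertion of Theorem \ref{thm:main}. Let $[0,T_*)$ be the maximal interval of existence given by Lemma \ref{lem:local}, and suppose that $T_*<\infty$. Write $a=A-A_0$, and let $\nabla_0$ be the covariant derivative of $A_0$. By Theorem \ref{thm:bounds}, every $\nabla^jV(A)$ is bounded. The tensor $\partial_t\nabla_0^ka=\nabla_0^kV(A)$ is a polynomial in the $\nabla^jV(A)$ with $j\le k$ and the $\nabla_0^ja$ with $j<k$. By induction on $k$ and integration in time, it is bounded on $M\times[0,T_*)$. Hence $A(t)$ converges smoothly as $t\to T_*$.

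Lemma \ref{lem:local} continues the flow from this limit. The continuation is smooth across $T_*$, because \eqref{eq:flow} expresses time derivatives through space derivatives. This contradicts maximality, so $T_*=\infty$.

\section{Convergence as $t_i\to\infty$}\label{sec:convergence}

Once all derivatives of the curvature are bounded, compactness modulo gauge is elementary. The next lemma is well known (compare \cite[Section 3]{U2} and \cite[Section 4.4]{DK}). We include a proof by radial gauges and a standard averaging device.

\begin{lem}\label{lem:compact}
Let $D_i$ be smooth connections on $E$ such that, for each $k$, the covariant derivative $\nabla^kF_{D_i}$ is bounded uniformly in $i$. After passing to a subsequence, there are smooth gauge transformations $s_i$ such that $s_i^*D_i$ converges in $C^\infty(M)$.
\end{lem}

\begin{proof}
Cover $M$ by finitely many small geodesic balls $U_a$. Let $\omega_a^i$ be the connection form of $D_i$ in a radial gauge on $U_a$, and let $\sigma^i_{ab}:U_a\cap U_b\to G$ be the transition functions. The partial derivatives of order $k$ of the curvature are expressed by its covariant derivatives and by derivatives of $\omega_a^i$ of order less than $k$. So \eqref{eq:radial} and induction bound $\omega^i_a$ in every $C^k$. The identity
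\[
d\sigma^i_{ab}=\sigma^i_{ab}\omega^i_b-\omega^i_a\sigma^i_{ab}
\]
then does the same for $\sigma^i_{ab}$. After shrinking the balls slightly and passing to a subsequence, we have $\omega^i_a\to\omega_a$ and $\sigma^i_{ab}\to\sigma_{ab}$ in every $C^k$. The limits define a $G$-bundle $E'$ with a connection $D'$.

Let $\{\chi_d\}$ be a partition of unity subordinate to the cover. Let $\pi$ be the nearest point projection onto $G$ in the space of $m\times m$ matrices. It is smooth near $G$, and it commutes with left and right multiplication by elements of $G$, since these are isometries preserving $G$. For large $i$, define
\[
h^i_a=\pi\Big(\sum_d\chi_d\,\sigma^i_{ad}\,\sigma_{da}\Big):U_a\to G .
\]
Then $h^i_a\to I$ in every $C^k$, and the cocycle relations give $\sigma^i_{ab}h^i_b=h^i_a\sigma_{ab}$. Thus the $h^i_a$ define isomorphisms $h_i:E'\to E$ of $G$-bundles, and $h_i^*D_i\to D'$ smoothly. Fix one large index $i_0$ and take $s_i=h_i\circ h_{i_0}^{-1}$.
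\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By \eqref{eq:energy}, the function $y(t)=\int_M|V(A(t))|^2\,dv$ is integrable on $[0,\infty)$. Theorem \ref{thm:bounds} and \eqref{eq:uk} bound $F$, $\nabla F$ and their time derivatives, so $y'$ is bounded by \eqref{eq:V}. Hence $y(t)\to0$ as $t\to\infty$.

Given $t_i\to\infty$, Theorem \ref{thm:bounds} and Lemma \ref{lem:compact} provide a subsequence and gauge transformations $s_i$ such that $s_i^*A(t_i)$ converges in $C^\infty(M)$ to a smooth connection $A_\infty$ on $E$. Since $|V(A)|$ is gauge invariant,
\[
\int_M|V(A_\infty)|^2\,dv=\lim_{i\to\infty}y(t_i)=0 .
\]
By \eqref{eq:V}, $A_\infty$ solves \eqref{eq:EL}.
\end{proof}

\end{document}
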